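# Small Temporal Separators with Polynomial Dependence on the Lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temporal separator is a vertex set that meets every time-respecting path between two terminals. Finding one of size at most $k$ in an $n$-vertex temporal graph with lifetime $\tau$ is W[1]-hard in $k$. If a path may use only one edge per time step, a search tree solves the problem in time $\tau^k\cdot\mathrm{poly}(n)$. In the original, non-strict model of Kempe, Kleinberg, and Kumar [STOC 2000], paths can be arbitrarily long and this approach fails. The best bound for the parameter $k+\tau$ that we can derive from known results uses directed flow-augmentation and is $2^{O(k^4\tau^4\log(k\tau))}\cdot\mathrm{poly}(n)$.

We show that an exponential dependence on the lifetime is not needed. Our algorithm is deterministic and runs in time $2^{O(k^3\log k)}\,\tau^{O(k^2)}\cdot\mathrm{poly}(n)$. It also handles directed connections, travel times, and undeletable vertices. The proof is elementary and does not use flows.

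We give two applications. First, the same bound, with $\Delta$ in place of $\tau$, holds for deleting $k$ edges or vertices so that a distance grows by at least $\Delta$, however large that distance is. Second, it holds for destroying all negative cycles with $k$ arc deletions, with the total negative weight in place of $\tau$. This settles a case left open by Bérczi, Göke, Mendoza-Cadena, and Mnich.

## 1 Introduction

Many networks have links that are available only at certain times. Public transport, contact networks, and scheduled communication are standard examples (see [10, 14, 21] and the references therein). They are modeled by *temporal graphs*, whose edges carry labels from $\{1,\dots,\tau\}$. The number $\tau$ is the *lifetime*. A *temporal path* traverses edges with non-decreasing labels, and it is *strict* if the labels increase.

A basic measure of the robustness of such a network is the number of vertex failures needed to disconnect it. In **Temporal $(s,z)$-Separation**, we are given a temporal graph on $n$ vertices, terminals $s$ and $z$, and an integer $k$. We look for at most $k$ non-terminal vertices that meet every temporal path from $s$ to $z$. Kempe, Kleinberg, and Kumar [14] proved that the problem is NP-hard. Zschoche, Fluschnik, Molter, and Niedermeier [21] showed that it is NP-hard already for $\tau=2$, and W[1]-hard when parameterized by $k$.

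These results leave open what happens when the two parameters are combined. For strict paths the answer is simple. A strict path has fewer than $\tau$ inner vertices, so branching on them takes time $\tau^k\cdot\mathrm{poly}(n)$. A non-strict path, however, can visit all vertices within a single time step. This paper addresses two questions about the non-strict model. (1) Is the problem fixed-parameter tractable (FPT) in $k+\tau$? (2) Can it be solved in time $f(k)\,\tau^{g(k)}\cdot\mathrm{poly}(n)$, like the strict variant? Here and below, the degree of $\mathrm{poly}(n)$ is an absolute constant.

Earlier exact algorithms for non-strict paths need additional structure. The problem is FPT in the number of vertices whose incident edges change over time [21], and in the lifetime plus the treewidth of the underlying graph [10]. Maack, Molter, Niedermeier, and Renken [18] treated temporal split and permutation graphs. For general temporal graphs, Harutyunyan, Koupayi, and Pankratov [13] gave a $\tau$-approximation.

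The closest work is the directed flow-augmentation of Kim, Kratsch, Pilipczuk, and Wahlström [15, 16]. They consider cuts formed by $k$ *bundles*, each with at most $d$ deletable arcs. Suppose that any two deletable arcs of a bundle are joined by a directed path that uses only undeletable arcs and arcs of that bundle. Then their algorithm finds such a cut in randomized time $2^{O(k^4d^4\log(kd))}\cdot\mathrm{poly}(n)$. In the usual time-expanded graph, the $\tau$ copies of a vertex form a bundle of this kind, because waiting arcs join them. Dabrowski et al. [7] link copies in a similar way for interval constraints.

Thus [15, 16] imply a positive answer to question (1), although we have not seen this stated. They do not answer question (2). The resulting cut can have $k\tau$ arcs, so even a single-exponential dependence on the cut size would be exponential in $\tau$.

### 1.1 Our contribution

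We answer both questions affirmatively (see Section 3 for the proof). Throughout, we assume $k\ge1$ and $\tau\ge2$.

**Theorem 1.** *Temporal $(s,z)$-Separation can be solved deterministically in time $2^{O(k^3\log k)}\,\tau^{O(k^2)}\cdot\mathrm{poly}(n)$. The same holds with directed connections, non-negative integer travel times, and undeletable vertices.*

In particular, the problem is FPT in $k$ alone whenever $\tau\le 2^{\sqrt{\log n}}$. The bound obtained from flow-augmentation is superpolynomial already for constant $k$ and $\tau=\log n$.

The form of our bound is necessary by the hardness results in [21]. The factor depending only on $k$ cannot be polynomial unless $\mathrm P=\mathrm{NP}$. The exponent of $\tau$ cannot be constant unless $\mathrm{FPT}=\mathrm W[1]$. We do not know whether that exponent can be lowered to $O(k)$.

The algorithm builds, for each vertex of an unknown separator, an ordered list of candidates that we call a *queue*. Queues play the role that the flow paths play in [15]: once they are available, a greedy procedure finds a separator. The difference is that one queue serves all time steps. To achieve this, we construct it directly at the last time step at which its separator vertex matters.

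Our first application concerns **Length-Bounded Cut**, also known as the problem of finding the most vital edges or vertices of a shortest path [1, 2]. Golovach and Thilikos [12] proved that it is W[1]-hard in $k$ and FPT in $k$ plus the length bound. We replace the length bound by its excess over the original distance.

**Theorem 2.** *Let $G$ be a directed or undirected graph with non-negative integer lengths, let $s,z$ be vertices, and let $\Delta\ge2$ be an integer. In time $2^{O(k^3\log k)}\Delta^{O(k^2)}$ times a polynomial in the input size, we can decide whether deleting at most $k$ edges (respectively, non-terminal vertices) can increase the $s$-$z$-distance by at least $\Delta$.*

The second application is **Negative Directed Feedback Arc Set**, which asks for at most $k$ arcs that meet all negative cycles of a weighted digraph. Equivalently, we want to make a system of difference constraints feasible by removing $k$ of them. Bérczi, Göke, Mendoza-Cadena, and Mnich [3] classified its parameterized complexity up to two cases. One of them has weights in $\{-1,0,1\}$ and the number $w_-$ of negative arcs as the parameter.

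**Theorem 3.** *For integer weights, Negative Directed Feedback Arc Set can be solved in time $2^{O(k^3\log k)}(W+2)^{O(k^2)}$ times a polynomial in the input size, where $W$ is the sum of the absolute values of the negative weights. In particular, for weights in $\{-1,0,1\}$ it is FPT in $w_-$.*

Both applications are proved in Section 4. Combining the reductions there with [15, 16] would also give fixed-parameter tractability, but with exponential dependence on $\Delta$ and $W$.

## 2 Ordering Nodes under Unknown Arc Failures

This section provides two tools that do not involve time. The first removes a few unwanted items from a list. The second orders the nodes of a digraph so that an initial segment stays reachable after an unknown set of failures.

We describe all algorithms with guesses. Every branch takes polynomial time, whether or not its guesses are correct, and the *cost* of a procedure is its number of branches. Costs multiply when procedures are composed. A procedure *finds* an object if at least one branch outputs such an object. Data called *hidden* appears only in the analysis.

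Let $N\ge4$ bound the number of items or nodes, and put $\lambda=\lceil\log_2N\rceil$. The first tool is the usual hashing modulo a small prime [11].

**Lemma 4.** *Suppose a list has one hidden wanted item and at most $d\ge1$ hidden unwanted items. At cost $(d\lambda)^{O(1)}$, we can find a sublist that contains the wanted item and no unwanted one.*

*Proof.* Multiply the distances in the list between the wanted item and the unwanted ones. The product is at most $N^d$, so it has at most $d\lambda$ prime divisors. Hence one of the first $d\lambda+1$ primes divides none of these distances. Guess this prime and the residue of the wanted position, and keep the positions with that residue. ∎

The second tool is related in purpose to shadow removal [6, 19], which covers the vertices that are cut off by an unknown solution. We need an order instead of a cover, and we obtain it from a centroid decomposition.

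**Lemma 5.** *Let $H$ be a digraph with a list $\sigma_1,\sigma_2,\dots$ of source nodes. Let an index $j$ and a set $D$ of at most $k$ arcs be hidden. Let $R$ be the set of nodes reachable from $\{\sigma_1,\dots,\sigma_j\}$ in $H-D$, and let $y\in R$ be hidden as well. At cost $\lambda^{O(k^2)}$, we can find a list of distinct nodes that contains $y$ and in which every node before $y$ lies in $R$.*

*Proof.* We give a recursive procedure that also receives a node set $Z$ and lists only nodes of $Z$. It has to succeed when $y\in Z$. Initially, $Z=V(H)$.

Search $H$ from $\sigma_1,\sigma_2,\dots$ in turn, never revisiting a node. This gives a forest $T$ of out-trees, ordered by their roots. Remove from $Z$ the nodes outside $T$. Call a tree *early* if it was created by one of the first $j$ searches. The node $y$ lies in an early tree, and the roots of early trees lie in $R$.

A node is *dark* if it lies in an early tree but not in $R$. The dark nodes induce at most $k$ connected components of $T$, because the tree arc entering such a component leaves $R$ and therefore belongs to $D$. If $k=0$, there are no dark nodes, and we output $Z$ in the order of the trees. Now assume $k\ge1$.

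*Confining the dark nodes.* We define partitions $\mathcal P_0,\dots,\mathcal P_\lambda$ of $V(T)$ into connected sets. The partition $\mathcal P_0$ consists of the trees. To obtain $\mathcal P_{i+1}$, fix a centroid in each member of $\mathcal P_i$, and split that member into the centroid and the components that remain without it. Sizes at least halve until they reach one, so $\mathcal P_\lambda$ consists of singletons. Give the members of each partition distinct $\lambda$-bit names.

Let $C_i\in\mathcal P_i$ be the member containing $y$. Let $\ell$ be the least index for which the centroid of $C_\ell$ is dark, and put $\ell=\lambda$ if there is none. Since $C_\lambda=\{y\}$, we have $\ell<\lambda$ exactly when such a centroid exists. We guess $\ell$.

Consider a dark component $K\not\subseteq C_\ell$, and take the least $i\le\ell$ with $K\not\subseteq C_i$. If $i=0$, then $K$ lies in another tree. Otherwise, $K$ is a connected subset of $C_{i-1}$ that avoids its centroid. In both cases, $K$ lies in a single member of $\mathcal P_i$ other than $C_i$. We guess $i$, a bit position in which the two names differ, and the value of that bit for $C_i$. We then remove from $Z$ every node whose member of $\mathcal P_i$ has the other value.

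After at most $k$ such steps, $Z$ still contains $y$ and has no dark node outside $C_\ell$. If $\ell=\lambda$, we output $Z$ in the order of the trees.

Otherwise, for every $C\in\mathcal P_\ell$ that meets $Z$, we compute a list of nodes from $Z\cap C$ as described below. We use *the same guesses for all $C$*, also in the recursive calls, and concatenate the lists in the order of the trees. A node outside $C_\ell$ that precedes $y$ lies in an early tree and is not dark, so it belongs to $R$. It is therefore enough that the guesses be correct for $C=C_\ell$.

*Eliminating one failure.* Let $P$ be the path in $T$ from a root to the centroid of $C$. For $C=C_\ell$, it starts in $R$ and ends outside $R$. Number its arcs consecutively from zero using $\lambda$ bits.

For the analysis, perform a binary search on $P$. Split the current subpath into two parts according to the next bit, and continue with the part that starts in $R$ and ends outside $R$. The search ends at a single arc $a\in D$. A discarded part before $a$ has both ends in $R$, and a discarded part after $a$ has both ends outside $R$.

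Call a discarded part *mixed* if it has nodes both inside and outside $R$. Each mixed part contains an arc of $D$, so there are fewer than $k$ of them. For each one, we guess the bit position that separated it from $a$, and the value of that bit for $a$. Let $P'$ be the set of arcs of $P$ that agree with all these values. Then $a\in P'$. The arcs of $P'$ before $a$ have both ends in $R$, and those after $a$ have both ends outside $R$.

Take a path in $H-D$ from $\{\sigma_1,\dots,\sigma_j\}$ to $y$. All its nodes lie in $R$, so it can use arcs of $P'$ only if they come before $a$. We guess whether it uses any.

- If it does not, we keep the source list and the hidden index $j$.
- If it does, the new source list consists of the heads of the arcs in $P'$, in path order. The new hidden index is the number of arcs of $P'$ before $a$.

We recurse on $H-P'$, with node set $Z\cap C$ and parameter $k-1$. The hidden failure set is $D\setminus P'$, which has at most $k-1$ arcs. The new reachable set is contained in $R$. It contains $y$, as witnessed by the chosen path or by its suffix after the last arc of $P'$. By induction, some branch returns a suitable list.

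*Cost.* The recursion has depth at most $k$, and the guesses at one depth have $\lambda^{O(k)}$ outcomes. The calls at one depth have disjoint non-empty sets $Z$, so there are at most $N$ of them. Every call is well defined for arbitrary guesses, and each branch takes polynomial time. ∎

## 3 An Algorithm for the Temporal Separator Problem

We prove Theorem 1 in the following general setting. A *timetable* has a vertex set $V$ of size $n$, distinct terminals $s,z$, and a set $U\subseteq V\setminus\{s,z\}$ of deletable vertices. It also has *connections* $(u,v,t,t')$ with $1\le t\le t'\le\tau$. Such a connection leaves $u$ at time $t$ and reaches $v$ at time $t'$.

A *journey* is a sequence of connections, each leaving the vertex reached by its predecessor no earlier than the arrival time. A *separator* is a subset of $U$ that meets every journey from $s$ to $z$. An undirected edge $\{u,v\}$ with label $t$ corresponds to the connections $(u,v,t,t)$ and $(v,u,t,t)$. Repeated vertices can be cut out of a journey, so this captures Temporal $(s,z)$-Separation. We may assume $k\le n$.

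The *expanded graph* $\Gamma$ has nodes $v_t^-$ and $v_t^+$ of *level* $t$, for all $v\in V$ and $1\le t\le\tau$. It has one more node $\bot$, of level $\tau+1$. Its arcs are the following.

- For all $v$ and $t$, there is an arc $(v_t^-,v_t^+)$, called the *copy* of $v$ at time $t$.
- For all $v$ and $t<\tau$, there are waiting arcs $(v_t^-,v_{t+1}^-)$ and $(v_t^+,v_{t+1}^+)$.
- For every connection $(u,v,t,t')$, there is an arc $(u_t^+,v_{t'}^-)$.
- There is an arc $(z_\tau^-,\bot)$.

No arc decreases the level. For $S\subseteq U$, let $\Gamma-S$ be obtained by deleting all copies of vertices in $S$. Then $S$ is a separator if and only if $\bot$ is unreachable from $s_1^+$ in $\Gamma-S$. We apply Section 2 with $N=2n\tau+1$.

For the analysis, fix a hidden separator $F$ with $|F|\le k$. A node is *hot* if it can reach $\bot$ in $\Gamma-F$, and *cold* otherwise. Thus $s_1^+$ is cold, and every arc from a cold node to a hot node is a copy of a vertex in $F$.

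The *deadline* $\beta(v)$ of a vertex $v$ is the largest $t$ for which $v_t^+$ is hot, or $0$ if there is none. By the waiting arcs, $v_t^+$ is hot exactly when $t\le\beta(v)$.

### 3.1 Queues and Leads

A *queue* is a pair $(L,b)$, where $L$ is a list of distinct vertices of $U$ and $1\le b\le\tau$, with two properties.

1. The list contains exactly one vertex $f$ of $F$, and $\beta(f)=b$.
2. Every vertex $u$ after $f$ satisfies $\beta(u)\ge b$.

The algorithm knows $L$ and $b$, but not $f$. It maintains vertex-disjoint queues $(L_1,b_1),\dots,(L_p,b_p)$, so $p\le k$. Let $x_i^*$ be the number of vertices of $L_i$ before its vertex of $F$. Vectors are compared coordinatewise.

If $u$ is the $r$-th vertex of $L_i$, then its copies at times at most $b_i$ are called *gates* of queue $i$ with *position* $r$. The tail of a gate is an *entrance*, with the same queue and position. The definition of a queue gives the following fact.

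$$\text{Every entrance of queue }i\text{ with position at least }x_i^*+2\text{ is hot.}\tag{1}$$

Indeed, the corresponding gate has a hot head and belongs to a vertex outside $F$.

A *state* is a pair $(Y,x)$, where $Y$ is a node set and $x$ is an integer vector with $0\le x_i\le|L_i|$. In this state, a gate of queue $i$ is *closed* if its position exceeds $x_i$. Let $\operatorname{Reach}(Y,x)$ be the set of nodes reachable from $Y$ in $\Gamma$ without using closed gates. It is monotone in $Y$ and $x$, and can be computed without knowing $F$.

A state is *safe* if all nodes of $Y$ are cold and $x\le x^*$. A *chain* is a sequence of states along which both $Y$ and $x$ are non-decreasing. All chains below have polynomial length. A chain is a *trap* if it contains a safe state $(Y,x)$ such that $\operatorname{Reach}(Y,x)$ contains a hot node.

A trap points to a vertex of $F$ that has no queue yet. We record this information as follows. A *lead of level $b$* is a list of distinct nodes of level $b$ whose first hot node is $w_b^+$, where $w\in F$, $\beta(w)=b$, and $w$ lies in no queue. We call $w$ the *suspect* of the lead.

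**Lemma 6.** *Given a trap whose sets $Y$ contain only nodes of level at least $a$, we can find a lead of level at least $a$ at cost $\tau$.*

*Proof.* Run one incremental graph search along the chain. For each state in turn, add the new sources, open the new gates, and continue the search until it stops.

Consider the first hot node discovered. Every state before a safe state is safe, so this happens in a safe state. The node is therefore not a source, and it is discovered through an arc from a cold node. This arc is a copy $(w_t^-,w_t^+)$ with $w\in F$ and $a\le t\le\beta(w)$. If $w$ belonged to queue $i$, the arc would be a gate with position $x_i^*+1$, which is closed in a safe state. Hence $w$ lies in no queue.

Guess $b=\beta(w)$. List the nodes $u_b^+$ in the order in which the search first discovers one of $u_1^+,\dots,u_b^+$, omitting those for which this never happens. All of $w_1^+,\dots,w_b^+$ are hot, so $w_b^+$ enters the list when the first hot node is discovered. For each earlier entry $u_b^+$, some $u_{t'}^+$ with $t'\le b$ is cold, and thus so is $u_b^+$. ∎

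For $B\subseteq\{1,\dots,p\}$, the procedure $\operatorname{Push}(Y,x,B)$ repeats the following step as long as possible:

> Choose $i\in B$ such that $\operatorname{Reach}(Y,x)$ contains an entrance of queue $i$ with position at least $x_i+2$, and increase $x_i$ by one.

It returns the final vector.

**Lemma 7.** *Suppose Push starts in a safe state and returns a vector that is not at most $x^*$. Then every chain containing the states it visits is a trap.*

*Proof.* In the last safe state, Push increases a coordinate with $x_i=x_i^*$. The entrance that causes this step is hot by (1). ∎

**Lemma 8.** *At cost $\tau$, we can find either a separator of size at most $p$ or a lead.*

*Proof.* Let $x=\operatorname{Push}(\{s_1^+\},0,\{1,\dots,p\})$.

Suppose first that $\bot\notin\operatorname{Reach}(\{s_1^+\},x)$. Let $S$ contain the vertex at position $x_i+1$ of each queue $i$. These vertices exist, as Push never raises $x_i$ to $|L_i|$. Every path from $s_1^+$ to $\bot$ has a first closed gate, say in queue $i$, and its entrance is reached. Since Push has stopped, its position is $x_i+1$. Hence $S$ is a separator.

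Otherwise, the visited states form a trap. This follows from Lemma 7 if $x\not\le x^*$, and from the fact that $\bot$ is hot if $x\le x^*$. We apply Lemma 6. ∎

### 3.2 Synchronizing the Queues

A lead guarantees that the entries *before* a hidden entry are cold. For a queue, we need the entries *after* it to be hot. The next lemma makes this change for a list of nodes, unless it finds a lead instead. It is the main step of the proof.

**Lemma 9.** *Let $y_1,\dots,y_M$ be distinct nodes of level greater than $b$, at least one of which is hot. Let $y^*$ be the first hot one. At cost $(k\tau)^{O(k)}\lambda^{O(1)}$, we can find one of the following:*

1. *a lead of level greater than $b$;*
2. *a list of some of these nodes that contains $y^*$ and in which every node after $y^*$ is hot.*

*Proof.* All chains in this proof take their sources from $y_1,\dots,y_M$. Whenever one of them is a trap, Lemma 6 gives the first outcome. In each case distinction below, the algorithm guesses which case holds.

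Take a path from $y^*$ to $\bot$ in $\Gamma-F$. Cut it off at the first node that is either $\bot$ or an entrance of some queue $i$ with position at least $x_i^*+2$. Call the resulting hidden path $Q$. All its nodes are hot.

Let $q_i$ be the largest position of a gate of queue $i$ used by $Q$, or $0$ if there is none. The path uses no gate with position $x_i^*+1$, as these are copies of a vertex in $F$. It stops before using any gate with a larger position. Therefore $q\le x^*$.

Our aim is to assign a vector to each source so that the vector of $y^*$ opens all of $Q$, while the preceding vector is still at most $x^*$. We do this one queue at a time and discard sources along the way.

After each renumbering, we again write $y_1,\dots,y_M$ for the remaining sublist. Put $Y_g=\{y_1,\dots,y_g\}$, and let $g^*$ be the index of $y^*$. A *staircase* for $A\subseteq\{1,\dots,p\}$ is a sublist containing $y^*$, together with vectors $0=x^0\le x^1\le\dots\le x^M$ that vanish outside $A$ and satisfy

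$$x^{g^*-1}\le x^*\qquad\text{and}\qquad x_i^{g^*}\ge q_i\quad\text{for all }i\in A.\tag{2}$$

The input list with zero vectors is a staircase for $A=\emptyset$.

*Extending a staircase.* Suppose that $B=\{1,\dots,p\}\setminus A$ is non-empty. We define non-decreasing vectors $\xi^0,\dots,\xi^{M+1}$ that vanish outside $B$. Put $\xi^0=0$, and for $g=1,\dots,M$ let

$$x^g+\xi^g=\operatorname{Push}(Y_g,\;x^g+\xi^{g-1},\;B).$$

Finally, put $\xi_i^{M+1}=|L_i|$ for $i\in B$.

The states visited by these calls form a chain. If $\xi^{g^*-1}\not\le x^*$, consider the first $g$ with $\xi^g\not\le x^*$. Since $g<g^*$, the $g$-th call starts in a safe state, so the chain is a trap by Lemma 7. We may thus assume

$$\xi^{g^*-1}\le x^*.\tag{3}$$

For $0\le g\le\mu\le M$, write

$$R(g,\mu)=\operatorname{Reach}(Y_g,\;x^g+\xi^\mu).$$

For $1\le g\le\mu\le M$, call $g$ *alive at $\mu$* if $R(g,\mu)\setminus R(g-1,\mu)$ contains an entrance of some queue $i\in B$ with position exactly $\xi_i^\mu+1$. For fixed $\mu$, these differences are pairwise disjoint, and there are at most $k\tau$ such entrances. So at most $k\tau$ indices are alive at $\mu$.

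Let $e(g)$ be the least $\mu\in\{g,\dots,M\}$ at which $g$ is not alive, or $M+1$ if there is none. If $\mu$ lies in the interval $[g,e(g)]$, then either $g=\mu$ or $g$ is alive at $\mu-1$. Hence every $\mu$ lies in at most $k\tau+1$ of these intervals. Greedy coloring splits them into at most $k\tau+1$ classes of pairwise disjoint intervals. We guess the class of $g^*$ and call its indices *kept*.

Put $\mu=e(g^*)$. There are two cases.

*Case 1: $\xi_i^\mu\ge q_i$ for some $i\in B$.* Guess $i$ and retain only the kept sources. For each kept $g$, change the $i$-th coordinate of $x^g$ from $0$ to $\xi_i^{e(g)}$. The new vectors are non-decreasing because the kept intervals are disjoint. The vector of $g^*$ is at least $q$ on $A\cup\{i\}$. Every kept $g<g^*$ has $e(g)\le g^*-1$, so its new vector is at most $x^*$ by (2) and (3). We have a staircase for $A\cup\{i\}$.

*Case 2: $\xi_i^\mu<q_i$ for all $i\in B$.* Then $\mu\le M$ and $\xi^\mu\le x^*$. As $B$ is non-empty, $Q$ uses a gate that is closed under $x^{g^*}+\xi^\mu$. By (2), the first such gate belongs to a queue $i\in B$. Its entrance $c$ lies in $R(g^*,\mu)\subseteq R(\mu,\mu)$. The $\mu$-th call of Push has stopped, so the position of $c$ is exactly $\xi_i^\mu+1$.

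Since $g^*$ is not alive at $\mu$, it follows that $c\in R(g^*-1,\mu)$. The node $c$ is hot, and the state $(Y_{g^*-1},x^{g^*-1}+\xi^\mu)$ is safe. Consequently, the states

$$\bigl(Y_{g-1},\;x^{g-1}+\xi^{e(g)}\bigr),\qquad g\text{ kept},$$

taken in increasing order of $g$, form a trap.

*Using the complete staircase.* After at most $p$ extensions, we have found a trap or a staircase for all queues. In the latter case, put

$$R_g=\operatorname{Reach}(Y_g,x^g),\qquad T_g=R_g\setminus R_{g-1}.$$

If $R_{g^*-1}$ contains a hot node, the states $(Y_g,x^g)$ form a trap. Suppose it does not. By (2), all of $Q$ lies in $R_{g^*}$. Its nodes are hot, so it lies in $T_{g^*}$.

If $Q$ ends in $\bot$, then $g^*$ is the unique index with $\bot\in T_{g^*}$, and we output the one-element list $(y_{g^*})$.

Otherwise, guess the queue $i$ in whose entrance $Q$ ends. The *rank* of $g$ is the largest position of an entrance of queue $i$ that is reachable from $y_g$ by a path in $\Gamma$ with all nodes in $T_g$. It is $0$ if there is no such path. The path $Q$ shows that $g^*$ has rank at least $x_i^*+2$.

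Call $g\ne g^*$ *unwanted* if $T_g$ contains the head of a copy of a vertex in $F$. The sets $T_g$ are disjoint, so at most $k\tau$ indices are unwanted. We remove them with Lemma 4, keeping $g^*$, and output the remaining sources by non-decreasing rank.

Any $y_g$ after $y^*$ has rank at least $x_i^*+2$. The path that witnesses its rank uses no copy of a vertex in $F$, and it ends in a hot node by (1). Thus $y_g$ is hot.

*Cost.* Each extension guesses a case, a color, and a queue, at cost $O(k^2\tau)$. The last step and a possible call of Lemma 6 cost $(k\tau\lambda)^{O(1)}$. ∎

### 3.3 Turning a Lead into a Queue

Applying Lemma 9 directly to a lead could return another lead of the same level, which is no progress. We therefore first move to higher levels with Lemma 5, and use the same lemma again to come back. Within a single level, $F$ has at most $k$ copies.

**Lemma 10.** *Given a lead of level $b$ with suspect $w$, we can find at cost $(k\tau)^{O(k)}\lambda^{O(k^2)}$ either a lead of level greater than $b$, or a queue that contains $w$ and is disjoint from the existing queues.*

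*Proof.* Let $H$ consist of all nodes of $\Gamma$ and the arcs whose tails have level $b$. Let $D$ be the set of copies at time $b$ of vertices in $F$. Then $|D|\le k$, and $H-D$ is a subgraph of $\Gamma-F$.

Take a path from $w_b^+$ to $\bot$ in $\Gamma-F$, and let $y$ be its first node of level greater than $b$. This node is hot and reachable from $w_b^+$ in $H-D$. Apply Lemma 5 to $H$, with the lead as the source list, the position of $w_b^+$ as the hidden index, and $y$ as the hidden node. From the result, keep the nodes of level greater than $b$.

The first hot node $y^*$ of this list is $y$ or precedes it. Hence $y^*$ is reachable in $H-D$ from $w_b^+$ or from an earlier entry of the lead. The earlier entries are cold and cannot reach a hot node in $H-D$. So $y^*$ is reachable from $w_b^+$.

Now apply Lemma 9. If it gives a lead, we are done. Otherwise, we obtain a list in which $y^*$ and all later nodes are hot.

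Reverse this list, and use it as the source list for Lemma 5 in the reverse graph of $H$. The hidden index is the position of $y^*$, the hidden failures are the reversed arcs of $D$, and the hidden node is $w_b^+$. In the resulting list, every node before $w_b^+$ reaches a hot node in $H-D$ and is therefore hot.

Keep only the entries $u_b^+$ for which $u\in U$ lies in no existing queue. Replace each by $u$, and reverse the order. The list contains $w$, and every $u$ after $w$ has $\beta(u)\ge b$. Finally, remove the vertices of $F\setminus\{w\}$ with Lemma 4, keeping $w$. Together with $b$, this is the required queue. ∎

The algorithm starts with no queues and an empty stack of leads. It repeats the following step.

- If the stack is empty, apply Lemma 8. Either output the separator and stop, or push the lead.
- Otherwise, apply Lemma 10 to the top lead. Either push the new lead, or add the new queue and pop the top lead.

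Consider a branch with correct guesses. The levels on the stack strictly increase from bottom to top, so the suspects are distinct. A new queue contains no vertex of $F$ other than the top suspect. Hence the other leads remain valid when it is added.

A vertex of $F$ cannot become the suspect of a new lead while it is a suspect on the stack, since the new level is higher. It cannot do so afterwards either, since it then lies in a queue. Thus there are at most $k$ pushes and $k$ pops, and a separator is output within $2k+1$ steps.

We try all branches. We abandon a branch after $2k+1$ steps or when an instruction cannot be carried out, and we verify every output. The algorithm thus returns a separator of size at most $k$ if and only if one exists.

The total number of branches is $(k\tau)^{O(k^2)}\lambda^{O(k^3)}$. For every $K\ge1$, we have $\lambda^K\le K^Ke^\lambda$, and $e^\lambda=N^{O(1)}$. The running time is therefore $2^{O(k^3\log k)}\tau^{O(k^2)}N^{O(1)}$, with $N=2n\tau+1$. We have proved the following.

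**Theorem 11** (Theorem 1 for timetables). *Given a timetable with $n$ vertices and lifetime $\tau$, we can find a separator of size at most $k$, or report that none exists, in deterministic time $2^{O(k^3\log k)}\,\tau^{O(k^2)}\cdot\mathrm{poly}(n)$.*

## 4 Length-Bounded Cuts and Negative Cycles

In both applications, time measures how much slack a walk has accumulated with respect to a potential. The slack of an arc is its classical reduced cost [9]. Bilò et al. [4, Section 4] used layered copies of a graph, indexed by the slack incurred, to turn a bounded increase in distance under failures into a reachability question. We use the same translation, with one layer for each value of the total slack. Arcs of slack zero make the resulting journeys non-strict.

**Theorem 2** (restated). *Let $G$ be a directed or undirected graph with non-negative integer lengths, let $s,z$ be vertices, and let $\Delta\ge2$ be an integer. In time $2^{O(k^3\log k)}\Delta^{O(k^2)}$ times a polynomial in the input size, we can decide whether deleting at most $k$ edges (respectively, non-terminal vertices) can increase the $s$-$z$-distance by at least $\Delta$.*

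*Proof.* We first reduce to vertex deletion in a digraph. For vertex deletion, replace each undirected edge by two arcs. For edge deletion, make the original vertices undeletable and replace each edge $e=uv$ of length $\ell$ by a deletable vertex $m_e$. Add an arc $(u,m_e)$ of length $\ell$ and an arc $(m_e,v)$ of length $0$. If $e$ is undirected, also add $(v,m_e)$ of length $\ell$ and $(m_e,u)$ of length $0$.

We may assume that $z$ is reachable from $s$, and we discard all unreachable vertices. Let $d(v)$ be the distance from $s$ to $v$. The slack of an arc $(u,v)$ is

$$r(u,v)=d(u)+\ell(u,v)-d(v)\ge0.$$

Along a walk from $s$ to $z$, the slacks sum to its length minus $d(z)$.

Build a timetable with lifetime $\Delta$. For every arc $(u,v)$ and every $t\ge1$ with $t+r(u,v)\le\Delta$, include the connection $(u,v,t,t+r(u,v))$. A walk from $s$ to $z$ can be traveled as a journey exactly when its total slack is at most $\Delta-1$. The separators are thus precisely the deletion sets that raise the distance to at least $d(z)+\Delta$. Apply Theorem 11. ∎

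For negative cycles, there is no potential to start from. We obtain one by iterative compression [20], as is standard for directed feedback problems [5].

**Theorem 3** (restated). *For integer weights, Negative Directed Feedback Arc Set can be solved in time $2^{O(k^3\log k)}(W+2)^{O(k^2)}$ times a polynomial in the input size, where $W$ is the sum of the absolute values of the negative weights. In particular, for weights in $\{-1,0,1\}$ it is FPT in $w_-$.*

*Proof.* Let $\omega$ denote the weights. Every spanning subgraph without negative cycles has a potential $\pi\colon V\to\{-W,\dots,0\}$ with $\pi(v)\le\pi(u)+\omega(u,v)$ on all its arcs. Indeed, let $\pi(v)$ be the least weight of a path ending in $v$, allowing the empty path.

Insert the arcs one at a time and maintain a solution of size at most $k$, rejecting if none exists. It then suffices to solve the problem when a solution $X$ of size at most $k+1$ is given. Let $T$ be the set of endpoints of $X$, and let $\pi_0$ be a potential of $G-X$ as above.

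Enumerate the at most $(W+1)^{2k+2}$ functions $\delta\colon T\to\{-W,\dots,0\}$. Let $X_\delta$ consist of the arcs $(u,v)\in X$ with $\omega(u,v)<\delta(v)-\delta(u)$, and skip $\delta$ if $|X_\delta|>k$. Call a walk in $G-X$ from $u\in T$ to $v\in T$ *violating* if its weight is less than $\delta(v)-\delta(u)$. We look for a set $S$ of at most $k-|X_\delta|$ arcs of $G-X$ that meets every violating walk.

If $G$ has a solution $F$ of size at most $k$, let $\delta$ be the restriction of a potential of $G-F$. Then $X_\delta\subseteq F$, and $S=F\setminus X$ is suitable.

Conversely, let $S$ be suitable, and consider a cycle of $G-(S\cup X_\delta)$. If it avoids $X$, it is non-negative. Otherwise, it splits into arcs of $X\setminus X_\delta$ and non-violating walks between vertices of $T$. The differences of $\delta$ telescope, so it is again non-negative. Hence $S\cup X_\delta$ is a solution.

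To find $S$, define for the arcs $(u,v)$ of $G-X$ and for the vertices $v\in T$, respectively,

$$r(u,v)=\pi_0(u)+\omega(u,v)-\pi_0(v)\ge0,\qquad c(v)=\delta(v)-\pi_0(v)+W+1.$$

We have $1\le c(v)\le2W+1$. A walk from $u\in T$ to $v\in T$ is violating exactly when $c(u)$ plus its total slack is at most $c(v)-1$.

Build a timetable with lifetime $2W+2$ and new terminals $s,z$. Its only deletable vertices are new vertices $m_e$, one for each arc $e=(u,v)$ of $G-X$. Include the following connections whenever their times lie within the lifetime:

- $(u,m_e,t,t+r(u,v))$ and $(m_e,v,t,t)$, for every such arc and every $t$;
- $(s,v,1,c(v))$ and $(v,z,c(v)-1,c(v)-1)$, for every $v\in T$.

The journeys from $s$ to $z$ follow exactly the violating walks. Theorem 11 therefore finds $S$ within the claimed time, and if the remaining budget is zero, a graph search suffices.

For weights in $\{-1,0,1\}$, we have $W=w_-$. If $k\ge w_-$, we delete all negative arcs. Otherwise, the running time is $2^{O(w_-^3\log w_-)}$ times a polynomial. ∎
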